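\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\RT}{\mathcal R_T}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\diam}{diam}

\begin{document}
\title[Recurrent directions of different dimensions]{Recurrent Directions of Different Dimensions for Infinite Measure Preserving $\Z^d$ actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study how the recurrent lines of an infinite measure preserving $\Z^d$ action constrain its recurrent subspaces of higher dimension. We show that curvature forces recurrence: if the lines of a connected analytic family are recurrent, then so is every plane in their span. We also construct rank one actions with prescribed recurrent directions in several dimensions at once. Together these results determine the possible pairs formed by the recurrent lines and the recurrent $m$-dimensional subspaces, for all $d$ and $m$, when the set of lines is a countable union of analytic families.
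\end{abstract}
\maketitle

\section{Introduction}
A recurrent action on an infinite measure space need not pass its recurrence on to its sub-actions. To describe this failure in the spirit of Milnor's directional dynamics \cite{Mil}, Johnson and \c Sahin \cite{JS}, working with Rudolph, defined recurrence of a $\Z^d$ action along an arbitrary line of $\R^d$. They proved that the recurrent lines form a $G_\delta$ set, gave rank one examples in which this set is empty or is a proper set containing the rational lines, and asked which $G_\delta$ sets occur. Danilenko \cite{Dan} extended the $G_\delta$ theorem to nilpotent lattices. He also showed that the set of recurrent lines of a rank one $\Z^d$ action can be placed between any $G_\delta$ set and any countable subset of it.

The definition makes sense for subspaces of any dimension, and here we ask how the recurrent directions of different dimensions fit together. Throughout, an \emph{action} is an infinite measure preserving, ergodic and recurrent $\Z^d$ action $T$ on a $\sigma$-finite Lebesgue space $(X,\mu)$. Let $\Gr_k(U)$ denote the set of $k$-dimensional subspaces of $U$, and let $\Gr_k=\Gr_k(\R^d)$. We write $\RT$ for the set of all recurrent subspaces (Definition~\ref{rec}) and $\RT^k=\RT\cap\Gr_k$.

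The set $\RT$ is a $G_\delta$, and it is \emph{increasing}: a subspace containing a recurrent subspace is recurrent. One might expect these to be the only restrictions. For $d\ge3$ they are not. For instance, if a $\Z^3$ action is recurrent along the generators of the cone $x^2+y^2=z^2$, then it must be recurrent along the plane $z=0$, which contains none of them.

Our main result identifies the missing condition. An \emph{analytic family of lines} is the image of a connected real analytic manifold under an analytic map into $\Gr_1$. Semialgebraic sets, open sets and countable sets of lines are all countable unions of such families.

\begin{theorem}\label{main}
Let $2\le m<d$. Let $\Delta_1\subset\Gr_1$ be a union of countably many analytic families $M_i$, let $U_i$ be the subspace spanned by the lines of $M_i$, and let $\Delta_m\subset\Gr_m$ be arbitrary. There is an action with $\RT^1=\Delta_1$ and $\RT^m=\Delta_m$ if and only if
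\begin{enumerate}
\item[(a)] $\Delta_1$ and $\Delta_m$ are $G_\delta$ sets,
\item[(b)] $\Delta_m$ contains every $W\in\Gr_m$ that contains a line of $\Delta_1$, and
\item[(c)] $\Delta_m$ contains every $W\in\Gr_m$ with $\dim(W\cap U_i)\ge2$ for some $i$.
\end{enumerate}
In that case the action can be taken to be rank one.
\end{theorem}

For $d=3$ this describes all of $\RT$, and it takes the form of a dichotomy.

\begin{corollary}\label{three}
Let $d=3$, $m=2$, and let $\Delta_1,\Delta_2$ be as above and satisfy {\rm(a)} and {\rm(b)}. They are the recurrent lines and planes of an action if and only if either $\Delta_2=\Gr_2$, or countably many planes suffice to contain all the lines of $\Delta_1$.
\end{corollary}

Both halves of Theorem~\ref{main} come from more general statements. Let $U$ be a subspace of dimension $e$. A $C^\infty$ curve $\gamma:[-1,1]\to U$ is \emph{nondegenerate} if $\gamma,\gamma',\dots,\gamma^{(e-1)}$ are everywhere linearly independent. Its osculating spaces are
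\[
E_k(\theta)=\spn\big(\gamma(\theta),\dots,\gamma^{(k-1)}(\theta)\big).
\]
For $1\le k\le e$ we call a nonempty set $S\subset\Gr_k(U)$ \emph{curved in $U$} if $k\ge e-1$, or if there is a nondegenerate curve in $U$ with $E_k(\theta)\in S$ for all $\theta$ in a set of positive measure. An analytic family of lines is curved in its span, and a subset of $\Gr_k(U)$ of positive measure is curved in $U$ (Lemma~\ref{curvedex}).

\begin{theorem}\label{force}
If $\RT\cap\Gr_k(U)$ is curved in $U$, then $\Gr_{k+1}(U)\subset\RT$.
\end{theorem}

Thus a single arc of recurrent $k$-dimensional directions can force all directions of dimension $k+1$ to be recurrent. The proof uses the restricted projection theorem of Gan, Guo and Wang \cite{GGW}.

In the other direction, once all of $\Gr_{k+1}(U)$ is allowed to be recurrent, there is complete freedom in $\Gr_k(U)$. Call a set of subspaces \emph{admissible} if it is an increasing $G_\delta$ set that contains $\R^d$ and does not contain $\{0\}$.

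\begin{theorem}\label{build}
Let $\Delta$ be admissible. Let $(U_i,k_i)$ be countably many pairs with $1\le k_i\le\dim U_i$ and $\Gr_{k_i+1}(U_i)\subset\Delta$. Then there is a rank one action such that
\[
\Delta\cap\bigcup_i\Gr_{k_i}(U_i)\ \subset\ \RT\ \subset\ \Delta .
\]
\end{theorem}

With the single pair $(\R^d,k)$ this shows that $\RT^k$ alone can be any $G_\delta$ set when $1\le k<d$. In particular it contains \cite[Theorems 1.4 and 1.5]{JS} and \cite[Theorem 4.2]{Dan}, and it shows that the new restrictions appear only when two dimensions are compared. Combining the last two theorems also gives exact results in all dimensions at once.

\begin{theorem}\label{alldim}
{\rm(i)} Let $S_i\subset\Gr_{k_i}(U_i)$ be curved in $U_i$, for $i$ in a nonempty countable set, and let $\Delta$ consist of the subspaces that contain a member of some $S_i$. Then $\Delta=\RT$ for some action if and only if $\Delta$ is a $G_\delta$ set containing every $\Gr_{k_i+1}(U_i)$.

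{\rm(ii)} Measurable sets $\Delta_k\subset\Gr_k$, $1\le k<d$, agree up to null sets with the sets $\RT^k$ of some action if and only if, whenever $\Delta_k$ has positive measure, $\Delta_l$ has full measure for all $k<l<d$.

In both cases the action can be taken to be rank one.
\end{theorem}

We do not classify the sets $\RT$ with no regularity hypothesis at all, and that problem remains open. The next example shows that in Theorem~\ref{force} curvature cannot be replaced by strict convexity.

\begin{theorem}\label{convex}
There is a rank one $\Z^3$ action for which the plane $z=0$ is not recurrent, while the lines through all points of some strictly convex closed $C^1$ curve in the plane $z=1$ are recurrent.
\end{theorem}

Section~\ref{defs} defines recurrence along a subspace and shows that $\RT$ is admissible. Section~\ref{structure} proves Theorem~\ref{force}. In Section~\ref{shadows} we construct finite sets whose projections collapse along one family of subspaces and are nearly injective along another. In Section~\ref{exs} these sets serve as stacking patterns for rank one actions, and we prove Theorem~\ref{build} and the remaining results.

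\section{Recurrence along subspaces}\label{defs}
\subsection{Notation}
Let $\mathcal G$ be the disjoint union of $\Gr_0,\dots,\Gr_d$, a compact metrizable space. For $W\in\mathcal G$ let $|v|_W$ be the Euclidean distance from $v$ to $W$. This is a seminorm in $v$, and it is continuous in $(v,W)$. We write $\|\cdot\|$ for the maximum norm and $|J|$ for the Lebesgue measure of $J\subset\R$. A \emph{configuration} is a finite nonempty family of points in which repetitions are allowed and are counted. The symbols $\lesssim$ and $\asymp$ denote inequality and equality up to positive constant factors.

\subsection{The set of recurrent subspaces}
For lines the following is the definition of \cite{JS}.

\begin{definition}\label{rec}
A subspace $W$ is recurrent for $T$ if, whenever $\epsilon>0$ and $\mu(A)>0$, there is a nonzero $v\in\Z^d$ with $|v|_W<\epsilon$ and $\mu(A\cap T^vA)>0$.
\end{definition}

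For $A\subset X$ and $x\in X$ put $\Lambda_A(x)=\{v\in\Z^d:T^vx\in A\}$.

\begin{lemma}\label{returns}
Let $0<\mu(A)<\infty$.

{\rm(i)} If $W\in\RT$, then for almost every $x\in A$ there are infinitely many $v\in\Lambda_A(x)$ with $|v|_W<1$.

{\rm(ii)} If $W\notin\RT$, there are $\epsilon>0$ and a set $B\subset A$ of positive measure such that, for almost every $x\in X$, distinct $v,v'\in\Lambda_B(x)$ satisfy $|v-v'|_W\ge\epsilon$.
\end{lemma}

\begin{proof}
If (i) fails, there are $N$ and $A'\subset A$ of positive measure with $T^vx\notin A$ whenever $x\in A'$, $|v|>N$ and $|v|_W<1$. No nonzero $v\in W\cap\Z^d$ fixes a point of $A'$, since its multiples would do so too. Hence some $A''\subset A'$ of positive measure is disjoint from $T^vA''$ for the finitely many $v\in W\cap\Z^d$ with $0<|v|\le N$. Take $\epsilon<1$ so small that all $v\in\Z^d$ with $|v|\le N$ and $|v|_W<\epsilon$ lie in $W$. Then $A''$ and $\epsilon$ violate Definition~\ref{rec}.

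For (ii), take a set and an $\epsilon$ that violate Definition~\ref{rec}. By ergodicity some translate of this set meets $A$ in positive measure. Let $B$ be the intersection.
\end{proof}

The next statement extends \cite[Theorem 1.3]{JS} from lines to subspaces.

\begin{proposition}\label{adm}
For every action, $\RT$ is admissible.
\end{proposition}

\begin{proof}
Only the $G_\delta$ property needs proof. Fix $A$ with $0<\mu(A)<\infty$. If $W\notin\RT$ and $B$ is as in Lemma~\ref{returns}(ii), then
\[
\int_B\#\{v\in\Lambda_A(x):|v|_W<1\}\,d\mu=\int_A\#\{v\in\Lambda_B(x):|v|_W<1\}\,d\mu<\infty,
\]
because the second integrand is bounded. So the conclusion of Lemma~\ref{returns}(i), for this one set $A$, characterizes recurrence. That is,
\[
\RT=\bigcap_{N\ge1}\Big\{W:\ \mu\Big(A\cap\bigcup_{|v|>N,\ |v|_W<1}T^{-v}A\Big)>\mu(A)-\frac1N\Big\}.
\]
Each set on the right is open, since finitely many $v$ suffice to witness the inequality.
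\end{proof}

\section{Curvature and the structure of $\RT$}\label{structure}
\subsection{Curved sets}
We first justify the examples given in the introduction.

\begin{lemma}\label{curvedex}
An analytic family of lines is curved in its span. A Borel subset of $\Gr_k(U)$ of positive measure is curved in $U$.
\end{lemma}

\begin{proof}
Let the family span $U$, and assume as we may that $e=\dim U\ge3$. On a small chart, which we identify analytically with $\R^a$, its parametrization lifts to an analytic map $\Phi:\R^a\to U\setminus\{0\}$. By the identity theorem the image of $\Phi$ spans $U$. Choose $e$ points with independent images and a polynomial curve $c$ through them. The coordinates of $\Phi\circ c$ in $U$ are linearly independent analytic functions, so their Wronskian is not identically zero. Thus $\Phi\circ c$ is nondegenerate on some interval.

For the second claim, move a fixed nondegenerate curve by a Haar random element of the orthogonal group $O(U)$ and apply Fubini's theorem.
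\end{proof}

\subsection{Counting returns along a curve}
Fix a nondegenerate curve $\gamma$ in $U\cong\R^e$ and $1\le k\le e-2$. Put
\[
s=e-k-1,\qquad \kappa=\frac1{2k(k+1)}.
\]
Let $g(\theta)$ be a smooth unit normal to $E_{e-1}(\theta)$ in $U$. Differentiation shows that $\langle g^{(i)},\gamma^{(j)}\rangle$ is zero for $i+j\le e-2$ and nonzero for $i+j=e-1$. Hence $g$ is nondegenerate and
\begin{equation}\label{dual}
E_k^\perp=\spn(g,\dots,g^{(s)}),\qquad E_{k+1}^\perp=\spn(g,\dots,g^{(s-1)}).
\end{equation}

We use the following incidence form of the restricted projection theorem. Our $g$ is the derivative of the curve in \cite{GGW}.

\begin{theorem}[{\cite[Theorem 2.1]{GGW}}]\label{ggw}
Let $0<\alpha<s$ and $\epsilon>0$. For each $\theta$ in a $\delta$-net of $[-1,1]$, tile $\R^e$ by boxes with $s$ sides of length $\delta$, parallel to $\spn(g(\theta),\dots,g^{(s-1)}(\theta))$, and $e-s$ sides of length $1$. Let $\nu$ be a finite nonzero measure on the unit ball with $\nu(B(y,t))\le c\,t^\alpha$ for all $y$ and $t>0$. If a collection $\mathbb W$ of these boxes covers each point of the support of $\nu$ at least $\delta^{\epsilon-1}$ times, then
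\[
\#\mathbb W\gtrsim c^{-1}\nu(\R^e)\,\delta^{-1-\alpha+10^{10e}\sqrt\epsilon},
\]
with a constant depending only on $g$, $\alpha$ and $\epsilon$.
\end{theorem}

Let $r$ be a large integer and let $P$ be a configuration in $B(0,3r)\subset U$ such that
\begin{equation}\label{growth}
\#\big(P\cap B(y,t)\big)\le C_0t^s\qquad\text{for all $y\in U$ and $t\ge1$}.
\end{equation}
For $v\in U$ and $p\in P$ define
\[
S_v=\{\theta:|v|_{E_k(\theta)}\le1\},\qquad \Theta(p)=\bigcup_{q\in P,\ |q-p|\ge r/2}S_{q-p}.
\]
Thus $\Theta(p)$ records the directions in which $p$ sees a distant point of $P$. In this subsection constants depend only on $\gamma$ and $C_0$.

\begin{proposition}\label{count}
There is $\eta>0$ such that $\sum_{p\in P}|\Theta(p)|\lesssim r^{-\eta}\,\#P$.
\end{proposition}

Theorem~\ref{ggw} loses a small power of the scale, so by itself it cannot prevent each point from having one partner in each direction. We get around this by showing that a vector stays near $E_{k+1}(\theta)$ for much longer than it stays near $E_k(\theta)$. Single partners along $E_k$ then produce polynomially many partners along $E_{k+1}$. For $k=1$ this is the geometry behind Wolff's tangency rectangles \cite{Wol}.

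\begin{lemma}\label{longer}
There are constants $D$ and $C_1$ with the following property. If $r/2\le|v|\le6r$, then each $\theta_0\in S_v$ lies in a closed dyadic interval $J\subset[-1,1]$ with $|J|\ge1/r$ such that
\begin{equation}\label{J}
|v|_{E_{k+1}(\theta)}\le D\ \text{ for all }\theta\in J,\qquad |S_v\cap J|\le C_1r^{-2\kappa}|J|.
\end{equation}
\end{lemma}

\begin{proof}
Let $f=\langle v,g\rangle$ and $h=f^{(s-1)}$. By \eqref{dual} the functions $f,\dots,f^{(s)}$, and in particular $h$ and $h'$, are $O(1)$ on $S_v$. Since $g$ is nondegenerate, $\max_{i<e}|f^{(i)}(\theta_0)|\asymp r$. Therefore $\max_{2\le i\le k+1}|h^{(i)}(\theta_0)|\asymp r$.

Let $\rho$ be the largest power of $2$ such that $\rho^i|h^{(i)}(\theta_0)|\le1$ for $2\le i\le k+1$. Then
\[
r^{-1/2}\lesssim\rho\lesssim r^{-1/(k+1)},
\]
and $\rho^i|h^{(i)}(\theta_0)|>2^{-k-1}$ for one of these $i$. Let $J$ be a dyadic interval of length $\rho$ containing $\theta_0$.

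We have $h^{(k+2)}=O(r)$ and $r\rho^{k+2}\lesssim\rho$, so Taylor's formula gives $h=O(1)$ on $J$. Integrating from $\theta_0$ bounds the lower derivatives of $f$ on $J$ as well. By \eqref{dual} this proves the first claim. Taylor's formula also gives
\[
\rho\,h'(\theta_0+\rho u)=\sum_{i=2}^{k+1}\frac{\rho^ih^{(i)}(\theta_0)}{(i-1)!}\,u^{i-1}+O(\rho)\qquad(\theta_0+\rho u\in J).
\]
When $\theta_0+\rho u\in S_v$ the left side is $O(\rho)$. The polynomial on the right has degree at most $k$ and a coefficient of size $\gtrsim1$. By the Remez inequality, the set of $u\in[-1,1]$ where it is $O(\rho)$ has measure $\lesssim\rho^{1/k}\lesssim r^{-2\kappa}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{count}]
Let $H(p)$ be the set of $\theta$ for which at least $r^\kappa$ points $q\in P$ satisfy $|q-p|_{E_{k+1}(\theta)}\le D$. For a dyadic interval $J$ with $|J|\ge1/r$, let $Q(J)$ consist of the $q\in P$ for which \eqref{J} holds with $v=q-p$. By Lemma~\ref{longer}, the sets $S_{q-p}\cap J$ with $q\in Q(J)$ cover $\Theta(p)$. If $\#Q(J)\ge r^\kappa$ then $J\subset H(p)$. Every other $J$ contributes at most $C_1r^{-\kappa}|J|$. Hence
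\begin{equation}\label{thetaH}
|\Theta(p)|\le|H(p)|+O(r^{-\kappa}\log r).
\end{equation}

To estimate $H(p)$, put $\delta=1/(4r)$ and use the net $\delta\Z\cap[-1,1]$. Since $E_{k+1}(\theta)$ is Lipschitz in $\theta$, replacing $\theta$ by the nearest point of the net changes each $|q-p|_{E_{k+1}(\theta)}$ by at most a constant. Let $D'$ be $D$ plus this constant. Call $p$ \emph{heavy} for a net point $\theta$ if at least $r^\kappa$ points $q\in P$ satisfy $|q-p|_{E_{k+1}(\theta)}\le D'$. Then $p$ is heavy for at least $|H(p)|/\delta$ net points.

Let $\mathbb W$ consist, for each net point $\theta$, of the boxes of the corresponding tiling that meet the closed ball $B(\delta p,\delta)$ for some $p$ heavy for $\theta$. A maximal family of heavy points that are pairwise more than $2D'$ apart in $|\cdot|_{E_{k+1}(\theta)}$ has at most $r^{-\kappa}\#P$ members. The heavy points within $2D'$ of one member account for $O(1)$ boxes. Thus
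\[
\#\mathbb W\lesssim r^{1-\kappa}\,\#P.
\]

Choose $\epsilon>0$ with $\epsilon+10^{10e}\sqrt\epsilon\le\kappa/2$, and let $P'=\{p:|H(p)|\ge\delta^\epsilon\}$. If $P'$ is nonempty, let $\nu$ be the sum of the uniform probability measures on the balls $B(\delta p,\delta)$, $p\in P'$. Each point of its support lies in at least $\delta^{\epsilon-1}$ boxes of $\mathbb W$. By \eqref{growth},
\[
\nu(B(y,t))\lesssim\delta^{-s}\min(t,1)^s\le\delta^{-s}t^{s-\epsilon}\qquad(t>0).
\]
Theorem~\ref{ggw} with $\alpha=s-\epsilon$ gives $\#\mathbb W\gtrsim r^{1-\kappa/2}\#P'$. So $\#P'\lesssim r^{-\kappa/2}\#P$, and therefore $\sum_p|H(p)|\lesssim r^{-\epsilon}\#P$. By \eqref{thetaH} we may take $\eta=\epsilon$.
\end{proof}

\subsection{Proof of Theorem~\ref{force}}
If $k\ge e-1$, the statement holds because $\RT$ is increasing. So let $k\le e-2$, let $\gamma$ be any nondegenerate curve in $U$, and suppose that some $W\in\Gr_{k+1}(U)$ is not recurrent. We must show that $E_k(\theta)\notin\RT$ for almost every $\theta$.

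Take $B$ and $\epsilon$ from Lemma~\ref{returns}(ii). For large $r$ the sets
\begin{align*}
F&=\{v\in\Z^d:|v|\le r,\ |v|_U\le d\},\\
F'&=\{v\in\Z^d:|v|\le3r,\ |v|_U\le d+1\}
\end{align*}
both have $\asymp r^e$ elements. Let $P_x$ be the orthogonal projection of $\Lambda_B(x)\cap F'$ to $U$, counted with multiplicity. For almost every $x$, the points of $\Lambda_B(x)\cap F'$ have $\epsilon$-separated projections to $W^\perp=(U\cap W^\perp)\oplus U^\perp$. The first summand has dimension $s$, and the components in the second are bounded. So $P_x$ satisfies \eqref{growth} with $C_0$ independent of $x$ and $r$.

Let $B_r(\theta)$ be the set of $x\in B$ for which some $v\in\Lambda_B(x)$ has $r\le|v|<2r$ and $|v|_{E_k(\theta)}<1$. Suppose that $w\in F$ and $T^wx\in B_r(\theta)$, with witness $v$. Then $w$ and $w+v$ lie in $\Lambda_B(x)\cap F'$, and $\theta\in\Theta(p)$ for the projection $p\in P_x$ of $w$. Invariance of $\mu$ and Proposition~\ref{count} give
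\[
\#F\int_{-1}^1\mu(B_r(\theta))\,d\theta\le\int_X\sum_{p\in P_x}|\Theta(p)|\,d\mu\lesssim r^{-\eta}\int_X\#P_x\,d\mu=r^{-\eta}\,\#F'\,\mu(B).
\]
Hence $\sum_j\mu(B_{2^j}(\theta))<\infty$ for almost every $\theta$. For such $\theta$, almost every $x\in B$ has only finitely many $v\in\Lambda_B(x)$ with $|v|_{E_k(\theta)}<1$. By Lemma~\ref{returns}(i), $E_k(\theta)$ is not recurrent. \qed

\section{Finite sets with prescribed projections}\label{shadows}
The ideas in this section come from the Venetian blind and duality constructions of Davies \cite{Dav} and Falconer \cite{Fal}; see also Cs\"ornyei \cite{Cso}. Those results allow exceptional null sets, whereas we need uniform control of every direction, so we give complete proofs.

\subsection{Separated families of subspaces}
We work in an arbitrary Euclidean space. A \emph{$V$-tunnel} is a translate of $\{v:|v|_V<1\}$. A point $c$ of a configuration is \emph{$W$-isolated} if $|c-c'|_W>1$ for every other point $c'$ of the configuration.

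\begin{definition}\label{sep}
Let $K$ and $L$ be sets of subspaces, those in $L$ being proper. We write $K\mid L$ if for every $\tau>0$ there is a configuration $C$ such that
\begin{enumerate}
\item[(a)] for each $V\in K$, $C$ is covered by at most $\tau\#C$ $V$-tunnels, and
\item[(b)] for each $W\in L$, all but at most $\tau\#C$ points of $C$ are $W$-isolated.
\end{enumerate}
\end{definition}

The relation passes to subsets, and it holds if $K$ or $L$ is empty. We can dilate $C$, and a wide tunnel is covered by a bounded number of narrow ones. So the radius in (a) and the threshold in (b) may be replaced by any two positive constants. For the same reason the seminorms may be replaced by uniformly comparable ones, and we may make linear changes of coordinates.

\begin{lemma}\label{generic}
Let $L$ be a compact set of subspaces, none of which contains $U$. For all $N$ and $M$ there are $u_1,\dots,u_N\in U$ such that, for each $W\in L$, at most $2\dim U$ indices $i$ admit $j\ne i$ with $|u_i-u_j|_W\le M$.
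\end{lemma}

\begin{proof}
Let $e=\dim U$. The differences $u_i-u_j$ along the edges of a forest on $\{1,\dots,N\}$ can be prescribed freely. So for generic points they form a basis of $U$ for every forest with $e$ edges. No $W\in L$ contains such a basis. By compactness, after a dilation, for each such forest and each $W\in L$ some edge has $|u_i-u_j|_W>M$. Finally, a graph with more than $2e$ vertices of positive degree contains a forest with $e$ edges.
\end{proof}

\begin{lemma}\label{ops}
{\rm(i)} If $K_1\mid L$ and $K_2\mid L$, then $(K_1\cup K_2)\mid L$.

{\rm(ii)} In Definition~\ref{sep}{\rm(a)} it suffices that the tunnels cover a quarter of the points of $C$.

{\rm(iii)} Suppose that for each $\tau>0$ there are pairs $K_t\mid L_t$, $1\le t\le N$, such that each $V\in K$ lies in $K_t$ for all but $\tau N$ indices, and each $W\in L$ lies in $L_t$ for all but $\tau N$ indices. Then $K\mid L$.
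\end{lemma}

\begin{proof}
Call $\beta:K\to[0,1]$ \emph{attainable} if Definition~\ref{sep} holds when the $V$-tunnels are allowed to miss $\beta(V)\#C$ points. We claim that a product of attainable functions $\beta_1,\beta_2$ is attainable. Choose $C_1$ for $\beta_1$, and then $C_2$ for $\beta_2$ with isolation threshold $1+\diam C_1$. Let $C=C_1+C_2$, indexed by pairs. A sum of two isolated points is isolated, so (b) holds with $2\tau$. The points $c_1+c_2$ for which $c_1$ or $c_2$ is covered lie in $2\tau\#C$ tunnels, and at most $\beta_1(V)\beta_2(V)\#C$ points remain. This proves the claim.

For (i), take $K=K_1\cup K_2$ and let $\beta_i$ be the indicator function of $K\setminus K_i$. For (ii), every constant $(3/4)^n$ is attainable, and each missed point can be given a tunnel of its own.

For (iii), choose $C_t$ for $K_t\mid L_t$ and $\tau$. Take $n/\#C_t$ copies of each $C_t$, where $n$ is a large common multiple of the cardinalities. Translate the copies by the points of Lemma~\ref{generic}, applied to the whole space, the set of all its proper subspaces, and $M=1+2\max\{|c|:c\in\bigcup C_t\}$. Let $C$ be the union. For $V\in K$ it is covered by $2\tau\#C$ tunnels. For $W\in L$, at most $2\tau\#C$ points fail to be isolated within their own copy. The number of copies that come within $|\cdot|_W$-distance $1$ of another copy is bounded independently of $n$. For large $n$ they contain at most $\tau\#C$ points.
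\end{proof}

\subsection{Separation in a chart}
Let $U=\R^k\times\R^s$, where now $k,s\ge1$ are arbitrary. We identify an $s\times k$ matrix $Z$ with its graph, an element of $\Gr_k(U)$. Fix a compact set $\Omega$ of matrices. On $\Omega$ the seminorm $|(u,v)|_Z$ is uniformly comparable to $\|v-Zu\|$.

Call a continuous map $f:\Omega\to\R^l$ \emph{good} if $f^{-1}(K)\mid f^{-1}(L)$ for all disjoint closed sets $K,L\subset\R^l$. By compactness and Lemma~\ref{ops}(i), it is enough to check that
\begin{equation}\label{local}
\{\|f-w\|\le\rho\}\ \big|\ \{\|f-w\|\ge10\rho\}\qquad(w\in\R^l,\ \rho>0).
\end{equation}
We will show that the identity map is good, beginning with a single matrix entry.

\begin{lemma}\label{entry}
For all $a\in\R^s$ and $b\in\R^k$, the function $Z\mapsto\langle a,Zb\rangle$ is good.
\end{lemma}

\begin{proof}
Constant functions are good, so assume $a,b\ne0$. A linear change of coordinates $(u,v)\mapsto(A_1u,A_2v+A_3u)$ reduces \eqref{local} to the claim that $\{|Z_{11}|\le1\}\mid\{|Z_{11}|\ge10\}$ within a compact set of matrices.

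Fix a large integer $q$. Simple random walk on $q^{-1}\Z$, started at $0$ and stopped at $\pm1$, visits a given site $\sigma\in[-1,1]$ with probability $1/(1+|\sigma|)\ge1/2$. Choose $N$ so that each site is visited within $N$ steps with probability at least $1/4$, and put $\ell=q2^N$.

Define continuous functions $\phi_0=0,\phi_1,\dots,\phi_N$ on $[0,\ell)$, where $\phi_j$ is linear on each of the $2^j$ half-open intervals obtained by $j$ bisections. If $\phi_j$ has slope $\sigma\in(-1,1)$ on such an interval $I$, then $\phi_{j+1}$ has the same values at the ends of $I$ and has slopes $\sigma+1/q$ and $\sigma-1/q$ on its two halves. If $\sigma=\pm1$, nothing is changed on $I$. The function $\phi=\phi_N$ is $1$-Lipschitz, and $|\phi-\phi_j|\le|I|/q$ on $I$. The successive slopes at a uniformly random point perform the stopped walk.

Given $z\in[-1,1]$, take a site $\sigma$ within $1/q$ of $z$. The intervals $I$ on which the slope first equals $\sigma$ are disjoint and have total length at least $\ell/4$. Each has integer length $|I|\ge q$, and on it $\phi(t)-zt$ stays in an interval of length $3|I|/q$. So there are at most $4\ell/q$ unit intervals that contain $\phi(t)-zt$ for at least a quarter of the integers $t\in[0,\ell)$.

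Let $H$ be a positive integer exceeding $\ell|Z_{ij}|$ for all entries of all the matrices considered. Let $C$ consist of the points $(u,v)$ with
\[
u=(t,0,\dots,0),\quad v=(\phi(t),w),\qquad t\in\Z\cap[0,\ell),\ \ w\in\{1,\dots,H\}^{s-1}.
\]
For these points
\[
v-Zu=\big(\phi(t)-Z_{11}t,\ w-t(Z_{21},\dots,Z_{s1})\big).
\]
If $|Z_{11}|\ge10$, these vectors are at mutual distance at least $1$. If $|Z_{11}|\le1$, a quarter of them are covered by $(4\ell/q)(3H)^{s-1}=4\cdot3^{s-1}\#C/q$ unit cubes. Since $q$ is arbitrary, Lemma~\ref{ops}(ii) applies.
\end{proof}

So far we can separate only unions of slabs. The next lemma passes to intersections. It uses a configuration from the previous step to choose a family of slabs.

\begin{lemma}\label{duality}
Let $x,y:\Omega\to\R^p$ and $z:\Omega\to\R^l$ be continuous, where $l\ge0$. If $(y+tx,z)$ is good for every $t\in\R$, then $(x,y,z)$ is good.
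\end{lemma}

\begin{proof}
The hypothesis is preserved if we subtract constants from $x,y,z$ and divide all three by $\rho$. By \eqref{local} it suffices to prove $K\mid L$ for
\[
K=\{\|(x,y,z)\|\le1\},\qquad L=\{\|(x,y,z)\|\ge10\}.
\]
We may assume $K\neq\emptyset$. Let $R\ge2$ bound $\|x\|$ on $\Omega$. Apply Lemmas~\ref{entry} and~\ref{ops}(i) to the lines in $\R\times\R^p$ with slopes $\xi\in\R^p$. They give $\{2\le\|\xi\|\le R\}\mid\{\|\xi\|\le1\}$.

Fix $0<\tau<1/2$. Shrinking a configuration for this relation, we obtain $0<h<1$ and a configuration $E\subset[-1,1]\times[-1,1]^p$ such that the points $a-t\xi$, $(t,a)\in E$, have these properties:
\begin{itemize}
\item if $2\le\|\xi\|\le R$, they are covered by $\tau\#E$ cubes of side $h$;
\item if $\|\xi\|\le1$, at least half of them are pairwise more than $h$ apart in the maximum norm.
\end{itemize}
For $\omega$ in the grid $G=h\Z^p\cap[-4,4]^p$ define subsets of $\Omega$ by
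\begin{align*}
K_\omega&=\{\|z\|\le1\}\cap\bigcup_{(t,a)\in E}\{\|y+tx-a-\omega\|\le h\},\\
L_\omega&=\{\|z\|\ge2\}\cup\bigcap_{(t,a)\in E}\{\|y+tx-a-\omega\|\ge2h\}.
\end{align*}
By the hypothesis and Lemma~\ref{ops}(i), $K_\omega\mid L_\omega$.

Let $Z\in K$. The points $y+tx-a$ lie in $[-3,3]^p$, and at least half of them have distinct nearest points in $G$. So $Z\in K_\omega$ for a proportion at least $b=\#E/(2\#G)$ of all $\omega$. In particular $b\le1$.

Let $Z\in L$. If $\|z\|\ge2$, then $Z$ lies in every $L_\omega$. The same holds if $\|z\|<2$ and $\|x\|<2$, for then $\|y\|\ge10$ and $\|y+tx-a-\omega\|\ge3$. If $\|x\|\ge2$, then $Z\notin L_\omega$ for at most $6^p\tau\#E$ values of $\omega$, a proportion $2\cdot6^p\tau b$.

Put $n=\lceil1/(b\sqrt\tau)\rceil$. For each $(\omega_1,\dots,\omega_n)\in G^n$, Lemma~\ref{ops}(i) gives $\bigcup_iK_{\omega_i}\mid\bigcap_iL_{\omega_i}$. A point of $K$ is missed by a proportion at most $(1-b)^n\le\exp(-1/\sqrt\tau)$ of the unions. A point of $L$ is missed by a proportion at most $2\cdot6^p\tau bn\le4\cdot6^p\sqrt\tau$ of the intersections. Both bounds tend to $0$ with $\tau$, so Lemma~\ref{ops}(iii) applies.
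\end{proof}

\begin{proposition}\label{samedim}
If $1\le k<\dim U$ and $K,L\subset\Gr_k(U)$ are disjoint compact sets, then $K\mid L$, with configurations in $U$.
\end{proposition}

\begin{proof}
If a vector space of maps $\Omega\to\R^p$ consists of good maps, then every tuple $(f_1,\dots,f_n)$ of its elements is good. This follows by induction from Lemma~\ref{duality}, with $x=f_1$, $y=f_2$ and $z=(f_3,\dots,f_n)$. Applying it to the functions $\langle a,Zb\rangle$ with $b$ fixed shows that each map $Z\mapsto Zb$ is good. Applying it to the space of these maps shows that the identity is good. So $(K\cap\Omega)\mid(L\cap\Omega)$ for every compact subset $\Omega$ of the chart, and likewise for every rotated chart.

The chart is open and has full invariant measure in $\Gr_k(U)$. Given $\tau$, choose a continuous $\psi:\Gr_k(U)\to[0,1]$ with compact support $\Omega$ in the chart and $\int\psi>1-\tau$. Approximating Haar measure on $O(U)$, we find $R_1,\dots,R_N\in O(U)$ with $N^{-1}\sum_t\psi(R_t^{-1}V)>1-\tau$ for all $V$. Now apply Lemma~\ref{ops}(iii) to the pairs $(K\cap R_t\Omega,\,L\cap R_t\Omega)$.
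\end{proof}

\subsection{Subspaces of different dimensions}
We return to $\R^d$.

\begin{proposition}\label{mixed}
Let $1\le k\le\dim U$, and let $K\subset\Gr_k(U)$ and $L\subset\mathcal G\setminus\{\R^d\}$ be compact. Suppose that each $W\in L$ has $\dim(W\cap U)\le k$ and contains no member of $K$. Then $K\mid L$.
\end{proposition}

\begin{proof}
If $k=\dim U$ and $K=\{U\}$, use the points of Lemma~\ref{generic}, which lie in a single $U$-tunnel. So let $k<\dim U$. By Lemma~\ref{ops}(i), it suffices to find for each $V_0\in K$ a neighborhood $K_0$ in $\Gr_k(U)$ with $K_0\mid L$.

Given $W_0\in L$, the hypotheses allow us to choose $W_0'\in\Gr_k(U)\setminus\{V_0\}$ containing $W_0\cap U$. Extend the quotient map $U\to U/W_0'$ to a linear map $\phi$ on $\R^d$ that vanishes on $W_0$. Let $\phi_W$ be the orthogonal projection to $W^\perp$ followed by $\phi$, so that $\phi_{W_0}=\phi$. For $W$ in a small compact neighborhood of $W_0$, the restriction $\phi_W|_U$ is onto, and its kernel $W'$ varies continuously and differs from $V_0$. Uniformly on this neighborhood,
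\[
|u|_{W'}\lesssim|\phi_Wu|\lesssim|u|_W\qquad(u\in U).
\]
Cover $L$ by finitely many such neighborhoods. The resulting kernels form a compact set $L'\subset\Gr_k(U)\setminus\{V_0\}$. Let $K_0$ be a compact neighborhood of $V_0$ disjoint from $L'$. Then $K_0\mid L'$ with configurations in $U$, by Proposition~\ref{samedim}, and the displayed inequality gives $K_0\mid L$.
\end{proof}

\begin{lemma}\label{lattice}
Suppose that $K\mid L$ in $\R^d$, with $K\ne\emptyset$ and $\{0\}\in L$. For all $M,\epsilon>0$ there is a finite nonempty set $C\subset\Z^d$, with mutual distances greater than $M$, such that
\begin{enumerate}
\item[(a)] for each $V\in K$, $C$ splits into at most $\#C/2$ classes, within each of which $|c-c'|_V<\epsilon$;
\item[(b)] for each $W\in L$, all but at most $\epsilon\#C$ points $c\in C$ satisfy $|c-c'|_W>M$ for all $c'\in C\setminus\{c\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
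Take a configuration from Definition~\ref{sep} with $\tau<1/2$ and isolation threshold $M+d$. Discard the points that are not $\{0\}$-isolated; at least half remain. Move each remaining point to a nearest lattice point to obtain $C$. Distances change by at most $d$, so (b) holds with $2\tau$ in place of $\epsilon$. For $V\in K$, the set $C$ lies in $2\tau\#C$ tunnels of radius $1+d$. Each of these splits into a number of classes depending only on $d$ and $\epsilon$. Now take $\tau$ small.
\end{proof}

\section{Examples of $\RT$}\label{exs}
\subsection{Rank one actions}
We use cutting and stacking, as in \cite[Section 4.1]{JS} or \cite[Section 3]{Dan}. The $n$th tower consists of intervals of equal length, its levels, indexed by a centered cube $F_n\subset\Z^d$. The map $T^v$ translates the level at $w$ onto the level at $w+v$. We start with $F_0=\{0\}$ and the level $I_0=[0,1)$.

At stage $n$ we choose a finite set $C_n\subset\Z^d$ with at least two points and with mutual distances greater than
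\[
M_n=1+\diam F_{n-1}.
\]
We cut the previous tower into $\#C_n$ equal slices and place them at the disjoint locations $F_{n-1}+c$, $c\in C_n$. We take $F_n$ so large that it contains $F_{n-1}+C_n+\{-n,\dots,n\}^d$ and $\#F_n\ge2\,\#F_{n-1}\#C_n$, and we fill the empty locations with spacers. The measure of the towers at least doubles at each stage.

The result is an infinite measure preserving rank one action, and such actions are ergodic and recurrent. If $\mu(A)>0$, then every sufficiently late tower has a level $I$ with $\mu(A\cap I)>\mu(I)/2$. These facts are recorded in \cite[Section 4.1]{JS}.

For $x\in I_0$ let $c_n(x)\in C_n$ label the slice containing $x$ at stage $n$. These labels are independent and uniformly distributed, and $x$ lies at $c_1(x)+\dots+c_n(x)$ in the $n$th tower. If $x$ and $T^vx$ both lie in $I_0$, then their labels eventually agree and
\begin{equation}\label{labels}
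v=\sum_n\big(c_n(T^vx)-c_n(x)\big).
\end{equation}

\begin{proposition}\label{stack}
Suppose that $K_n\mid L_n$, $K_n\ne\emptyset$ and $\{0\}\in L_n$ for all $n\ge1$. Then there is a rank one action for which every subspace lying in infinitely many $K_n$ is recurrent, and no subspace lying in all but finitely many $L_n$ is recurrent.
\end{proposition}

\begin{proof}
Choose $C_n$ by Lemma~\ref{lattice}, applied to $K_n\mid L_n$ with $M=M_n$ and $\epsilon=2^{-n}$. Part (a) of that lemma forces $\#C_n\ge2$.

Let $V$ lie in infinitely many $K_n$, and suppose that $A$ and $\epsilon$ violate Definition~\ref{rec} for $V$. Choose $n$ with $V\in K_n$ and $2^{-n}<\epsilon$ such that some level $I$ of tower $n-1$ has $\mu(A\cap I)>\mu(I)/2$. The slices $I_c$ of $I$ satisfy $T^{c'-c}I_c=I_{c'}$. As $c$ runs over one class from Lemma~\ref{lattice}(a), the sets $T^{-c}(A\cap I_c)$ are disjoint up to null sets, and they lie in a common set of measure $\mu(I)/\#C_n$. Summing over the classes gives $\mu(A\cap I)\le\mu(I)/2$, a contradiction.

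Now let $W\in L_n$ for all $n\ge n_0$. Let $A$ be the set of $x\in I_0$ whose first $n_0-1$ labels have prescribed values and whose later labels all have the isolation property of Lemma~\ref{lattice}(b) for $W$. Since $\prod(1-2^{-n})>0$, we have $\mu(A)>0$. Suppose that $x,T^vx\in A$ with $v\ne0$. The last nonzero term of \eqref{labels} has some index $n\ge n_0$, and the earlier terms add up to a difference of two elements of $F_{n-1}$. Hence $|v|_W>M_n-\diam F_{n-1}=1$, and $W$ is not recurrent.
\end{proof}

\subsection{Proof of Theorem~\ref{build}}
We may include $(\R^d,d)$ among the pairs, which we number $i=1,2,\dots$. Write $\mathcal G\setminus\Delta$ as the union of compact sets $N_1\subset N_2\subset\cdots$ with $\{0\}\in N_1$. For $V\neq\{0\}$ put
\[
\delta(V,W)=\max\{|v|_W:v\in V,\ |v|=1\},\qquad\delta_l(V)=\min_{W\in N_l}\delta(V,W).
\]
These are continuous functions with values in $[0,1]$, and $\delta(V,W)=0$ exactly when $V\subset W$. Since $\Delta$ is increasing, each $\delta_l$ is positive on $\Delta$, and
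\begin{equation}\label{small}
\dim(W\cap U_i)\le k_i\qquad\text{for all $W\notin\Delta$ and all $i$}.
\end{equation}

For integers $i\le l$ and $t\ge1$ define the compact sets
\[
K_{i,l,t}=\{V\in\Gr_{k_i}(U_i):2^{-t}\le\delta_l(V)\le2^{1-t}\}.
\]
Each $V\in\Delta\cap\Gr_{k_i}(U_i)$ lies in one of them for every $l\ge i$. In particular infinitely many triples give nonempty sets. Enumerate these triples, and if $(i,l,t)$ is the $n$th one, put
\[
K_n=K_{i,l,t},\qquad L_n=\{W\in N_n:\delta(V,W)\ge4^{-t}\text{ for all }V\in K_n\}.
\]
The set $L_n$ is compact and contains $\{0\}$. By \eqref{small} and Proposition~\ref{mixed}, $K_n\mid L_n$. In view of Proposition~\ref{stack}, it remains to show that each $W\notin\Delta$ lies in all but finitely many $L_n$.

Let $W\in N_{l_0}$. If $l\ge l_0$, then $\delta(V,W)\ge\delta_l(V)\ge2^{-t}$ on $K_{i,l,t}$. There are only finitely many other pairs $i\le l$. So it suffices to fix one of them and show that $\delta(\cdot,W)\ge4^{-t}$ on $K_{i,l,t}$ for all large $t$. Let $D$ be the zero set of $\delta_l$ in $\Gr_{k_i}(U_i)$.

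If $W$ contains no member of $D$, then $\delta(\cdot,W)$ is bounded away from zero on a neighborhood of $D$. This neighborhood contains $K_{i,l,t}$ for large $t$, and we are done.

Otherwise \eqref{small} shows that $V_0=W\cap U_i$ belongs to $D$, so $V_0\subset W'$ for some $W'\in N_l$. On $U_i$ the seminorms $|\cdot|_W$ and $|\cdot|_{V_0}$ have the same kernel and are therefore comparable. For $V\in K_{i,l,t}$ we get
\[
\delta(V,W)\gtrsim\delta(V,V_0)\ge\delta(V,W')\ge\delta_l(V)\ge2^{-t},
\]
with a constant independent of $t$. So again $\delta(V,W)\ge4^{-t}$ for large $t$. \qed

\subsection{Proof of Theorem~\ref{main} and Corollary~\ref{three}}
Conditions (a) and (b) are necessary by Proposition~\ref{adm}. By Lemma~\ref{curvedex} and Theorem~\ref{force}, every plane in $U_i$ is recurrent, so (c) is necessary.

Conversely, assume (a), (b) and (c). Let $\Delta$ consist of the lines of $\Delta_1$, all subspaces of dimension greater than $m$, and those $W$ with $2\le\dim W\le m$ for which every $m$-dimensional subspace containing $W$ lies in $\Delta_m$. For $2\le k\le m$, the set $\Gr_k\setminus\Delta$ is a projection of the $\sigma$-compact set
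\[
\{(W,W')\in\Gr_k\times(\Gr_m\setminus\Delta_m):W\subset W'\}.
\]
So $\Delta$ is a $G_\delta$ set. It is increasing by (b), and it contains $\Gr_2(U_i)$ by (c). Theorem~\ref{build}, applied with the pairs $(U_i,1)$ and $(\R^d,m)$, gives $\RT^1=\Delta_1$ and $\RT^m=\Delta_m$.

Now let $d=3$. If every $U_i$ has dimension at most $2$, then countably many planes contain all the lines of $\Delta_1$, and (c) follows from (b). If some $U_i=\R^3$, then (c) says that $\Delta_2=\Gr_2$. In that case the lines of $M_i$ in a given plane correspond to a proper analytic subset of the parameter manifold. This subset is null, so countably many planes do not suffice. \qed

\subsection{Proof of Theorem~\ref{alldim}}
Necessity in both parts follows from Proposition~\ref{adm}, Lemma~\ref{curvedex} and Theorem~\ref{force}.

For sufficiency in (i), Theorem~\ref{build} gives an action with $\bigcup_i S_i\subset\RT\subset\Delta$. Since $\RT$ is increasing, it equals $\Delta$.

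For sufficiency in (ii), let $k$ be the least index for which $\Delta_k$ has positive measure, or $k=d-1$ if there is none. Let $\Delta$ consist of a $G_\delta$ subset of $\Gr_k$ that agrees with $\Delta_k$ almost everywhere, together with all subspaces of higher dimension. Apply Theorem~\ref{build} with the pair $(\R^d,k)$. \qed

\subsection{Proof of Theorem~\ref{convex}}
Let $W_0$ be the plane $z=0$, and let $\Delta$ be the set of subspaces not contained in $W_0$. It is open and admissible. Apply Theorem~\ref{build} with the pairs $(U,1)$, where $U$ runs over the rational planes other than $W_0$. Then $W_0\notin\RT$. The points of the plane $z=1$ that span recurrent lines form a $G_\delta$ set $Y$, and $Y$ contains every affine line through two rational points of that plane.

Give the convex bodies in the plane $z=1$ the Hausdorff metric; they form a Baire space. The bodies whose boundary lies in $Y$ form a $G_\delta$ set. This set contains the polygons with rational vertices, so it is residual. By a theorem of Klee \cite{Kle}, the strictly convex bodies with $C^1$ boundary are also residual. The boundary of any body in the intersection is the required curve. \qed

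\end{document}
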